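\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ut}{\mathbf{U}_T(\mathfrak{sl}(1|1))}
\newcommand{\ut}{\mathbf{U}_T}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\K}{\mathrm{K}}
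\newcommand{\cu}{\mathbf{c}}
\newcommand{\ot}{\otimes}
\newcommand{\os}{\circledast}
\newcommand{\ve}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\newcommand{\n}{\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A monoidal categorification of $\Ut$ and of all its representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian lifted the multiplication, the comultiplication and the representations $V_1^{\ot n}$ of the Hopf superalgebra $\Ut$ to functors over $\Ft$, and asked whether the axioms relating them can be lifted too.
We show that his category $HP(A)$ comes from a rigid monoidal category $\cU$, defined over $\Z$, and that $\cU$ is freely generated by one spherical object of square zero.
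Over a field, this is the only rigid monoidal structure which is compatible with the gradings and categorifies $\Ut$.
We construct a coassociative comultiplication, a counit and an antipode, and show that two of the Hopf axioms fail in their naive categorical form.
Tian's categorification of $V_1^{\ot n}$ is a module category over $\cU$, and every $\Ut$-module is the Grothendieck group of such a module category.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The program of Crane and Frenkel \cite{CF} asks for a quantum group to be replaced by a monoidal category, and its representations by module categories.
For $\mathfrak{sl}(1|1)$ the expected outcome is Heegaard Floer theory.
Tian \cite{Ti} considered the ring $\ut=\Ut$ generated by $E$, $F$ and a central unit $T$, subject to
$$E^2=F^2=0, \qquad EF+FE=I-T.$$
It has a $\Z$-valued parity $p$, with $p(F)=1=-p(E)$, and it is a Hopf superalgebra with
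\begin{gather*}
\Delta(E)=E\ot I+I\ot E, \quad \Delta(F)=F\ot T+I\ot F, \quad \Delta(T)=T\ot T,\\
S(E)=-E, \quad S(F)=-FT^{-1}, \quad S(T)=T^{-1}.
\end{gather*}
Guided by contact topology, he defined graded $\Ft$-algebras $A$, $B$ and $H(R_n)$ whose triangulated categories $HP(A)$, $HP(B)$ and $HP(H(R_n))$ have Grothendieck groups $\ut$, $\ut\ot\ut$ and $V_1^{\ot n}$.
Here $V_1$ is the fundamental representation over $\Z[t^{\pm1}]$.
His three main theorems lift the multiplication, the comultiplication and the action to functors.
The relations among these functors are established only on Grothendieck groups.
At the ends of Sections 2, 3 and 7 of \cite{Ti} he asks whether the multiplication is associative, whether the Hopf axioms lift, and whether the action is associative.

Other categorifications of tensor products were found by Sartori \cite{Sa}, Ellis--Petkova--V\'ertesi \cite{EPV} and Oblomkov--Rozansky \cite{OR}.
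For the positive half $\mathfrak{gl}(1|1)^+$ there is a monoidal category, due to Khovanov \cite{Kh}.
Manion and Rouquier \cite{MR}, extending work of Douglas and Manolescu \cite{DM}, gave its $2$-representations an associative tensor product, in characteristic $2$ and without gradings.

A second line of work concerns spherical functors \cite{AL,DKSS}.
Gammage, Hilburn and Mazel-Gee \cite{GHM} computed the universal spherical adjunction; see also Abell\'an--G\"odicke \cite{AG}.
Christ, Dyckerhoff and Walde \cite{CDW} introduced complexes of categories with spherical differentials, and Heine \cite{He} described the connective ones by paracyclic objects.
We show that Tian's category is the universal monoidal category for such complexes, and use this to answer his questions.

\subsection{Main results}
Let $k$ be a principal ideal domain, for example $\Z$ or a field.
A {\em category} is a small, idempotent complete, $k$-linear stable $\infty$-category.
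Equivalently, it is a DG category up to Morita equivalence \cite{Co}.
Functors are $k$-linear and exact.
Monoidal categories and their modules are algebras and modules in the sense of \cite{Lu}, so all higher associativity data are included.

Tian's algebra $A$ makes sense over $k$.
It is the path algebra of the quiver
$$F \qquad\quad I \rightleftarrows EF \qquad\quad E$$
modulo the path $I\to EF\to I$.
The arrows $\rho(I,EF)$ and $\rho(EF,I)$ have degrees $(0,0)$ and $(1,1)$, where the first entry is cohomological and the second is the $t$-degree.
Let $\Perf(A)$ be the category of perfect $t$-graded DG modules.
It is generated by the $t$-shifts $P(\Gamma)\{n\}$ of the four projective modules, and it is graded by parity.
For $k=\Ft$ its homotopy category is $HP(A)$.

\begin{defn}
An object $F$ of a monoidal category with unit $I$ is a {\em spherical differential} if $F^2=0$, if $F$ has a right dual $E$, with unit $\eta:I\to EF$ and counit $\ve:FE\to I$, and if $J=\fib(\eta)$ and $L=\cone(\ve)$ are invertible.
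We put $T=JL$.
\end{defn}

\begin{thm}[Monoidal categorification of $\ut$]\label{thm1}
There is a rigid monoidal category $\cU$ with underlying category $\Perf(A)$, unit $P(I)$ and Grothendieck ring $\ut$, which has the following properties.
\begin{enumerate}
\item The object $F=P(F)$ is the universal spherical differential: for every monoidal category $\cC$, evaluation at $F$ identifies the space of monoidal functors $\cU\to\cC$ with the space of spherical differentials in $\cC$.
\item The products $P(\Gamma_1)P(\Gamma_2)$ are the modules $N(\Gamma_1,\Gamma_2)$ of \cite[Section 2.4]{Ti}, and right multiplication by $T$ is the shift $\{1\}$.
\item Let $k$ be a field. Let $\star$ be any rigid monoidal structure on $\Perf(A)$ which has unit $P(I)$, adds parities, satisfies $Z\star P(I)\{n\}\cong Z\{n\}$ on objects, and induces the multiplication of $\ut$. Then $(\Perf(A),\star)$ is monoidally equivalent to $\cU$.
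\end{enumerate}
\end{thm}

A $\cU$-module $\cC=\bigoplus_{p\in\Z}\cC_p$ is {\em graded} if $F\cC_p\subset\cC_{p+1}$.
By Theorem \ref{thm1}(1), graded modules are the same as spherical complexes of categories.

\begin{thm}[Categorification of the Hopf structure]\label{thm2}
Graded $\cU$-modules have a tensor product $\os$ which is associative and unital up to equivalence.
There is a functor $\iota:\cC_1\ot\cC_2\to\cC_1\os\cC_2$ which identifies the Grothendieck groups, with $\ut$ acting through $\Delta$.
The module functor
$$\delta:\cU\to\cU\os\cU, \qquad \delta(Z)=Z\cdot\iota(I\ot I),$$
lifts $\Delta$. Moreover:
\begin{enumerate}
\item $(\delta\os\id)\delta\cong(\id\os\delta)\delta$ as module functors.
\item The counit lifts to a monoidal functor $\cu:\cU\to\Perf(k)$, and $(\cu\os\id)\delta\cong\id\cong(\id\os\cu)\delta$.
\item The antipode lifts to an autoequivalence $S$ of $\cU$. There is a functor $\mu:\cU\os\cU\to\cU$ with $\mu\iota(a\ot b)\cong S(a)b$ and $\mu\delta\cong\cu(-)\ot I$.
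\end{enumerate}
\end{thm}

The identity $\Delta(ab)=\Delta(a)\Delta(b)$ appears here as $\delta(ab)\cong a\cdot\delta(b)$.
Proposition \ref{nogo} shows that it cannot be improved to a compatible product on $\cU\os\cU$, and that the analogue of (3) for $aS(b)$ is false.

\begin{thm}[Categorification of the representations]\label{thm3}
\mbox{}
\begin{enumerate}
\item There is a graded $\cU$-module $\cV$ whose tensor powers $\cV_n$ have Grothendieck groups $V_1^{\ot n}$. We have $\cV_n\simeq\Perf(\cH_n)$ for an algebra $\cH_n$ with zero differential, free of finite rank over $k$. For $k=\Ft$ it is Tian's algebra $H(R_n)$. In particular $HP(H(R_n))$ is a module category over the monoidal category $HP(A)$.
\item Every $\ut$-module is isomorphic to the Grothendieck group of a $\cU$-module.
\end{enumerate}
\end{thm}

\subsection{Motivation from the projective line}
By \cite{GHM}, the free spherical functor on one object is the restriction of equivariant sheaves from $\mathbb{A}^1$ to the origin.
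A term of a spherical complex meets two spherical functors, one incoming and one outgoing.
This suggests gluing two affine lines.
Indeed, the parity zero part of $\cU$ turns out to be the category of perfect complexes on $[\mathbb{P}^1/\Gm]$.
The unit is the structure sheaf, $T$ is a character, and $EF$ and $FE$ are supported at $0$ and $\infty$.

\subsection{Comparison with the original functors}
We construct all functors anew, and two adjustments to \cite{Ti} are unavoidable.
(Our references are to its arXiv text.)
The formulas for the bimodule $N$ violate one relation; see Remark \ref{rmkN}.
One of the five blocks of $B$ has to be changed; see Proposition \ref{propB}.

We do not identify our action on $HP(H(R_n))$ with Tian's bimodule $C_n$.
We also do not treat the higher coherences of the associativity equivalence for $\os$.
The categories in Theorem \ref{thm3}(2) are not claimed to have finite dimensional morphism spaces.

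\medskip
\n{\em The organization of the paper.}
\begin{itemize}
\item Section 2 defines $\cU$ by its universal property and identifies it with $\Perf(A)$.
\item Section 3 treats the tensor product, the comultiplication and the antipode.
\item Section 4 treats the representations.
\end{itemize}

\section{The monoidal category $\cU$}
In Section 2.1 we define $\cU$ by generators and relations.
In Section 2.2 we write down an explicit module $\cG$, and in Section 2.3 we prove that it is free of rank one.
Theorem \ref{thm1} is deduced in Section 2.4.

Throughout, $\Hom$ denotes the complex of morphisms.
A set of objects {\em generates} a category if it lies in no proper thick subcategory.
Categories form a presentable closed symmetric monoidal $\infty$-category \cite{BGT,Lu}.
Hence monoidal categories form a presentable $\infty$-category, and they can be defined by generators and relations.

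\subsection{The universal spherical differential}

\begin{lemma}\label{twists}
Suppose that $F^2=0$ and that $F$ has a right dual $E$.
Then $E^2=0$, and $\ve$ has a unique lift $\ve':FE\to J$.
We have $JL\cong\cone(\ve')\cong LJ$.
Thus there are triangles
$$J\xra{x}I\xra{\eta}EF, \qquad FE\xra{\ve'}J\xra{y}T,$$
and $F$ is a spherical differential if and only if $T$ is invertible.
\end{lemma}
\begin{proof}
The object $E^2$ is dual to $F^2$, so it is zero.
The lift exists and is unique because $\Hom(FE,EF)=\Hom(F^2E,F)=0$.
Since $EF\cdot FE=FE\cdot EF=0$, the map $x$ induces isomorphisms $JFE\cong FE\cong FEJ$.
They turn both $J\ve$ and $\ve J$ into lifts of $\ve$.
The cones of these two maps are $JL$ and $LJ$.
\end{proof}

\begin{lemma}\label{exist}
There is a monoidal category $\cU$ with a universal spherical differential $F$.
\end{lemma}
\begin{proof}
We use the standard presentation of a duality; compare \cite[Section 4.6.1]{Lu}.
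Freely adjoin objects $F,E$, morphisms $\eta,\ve$ and a homotopy $\ve F\circ F\eta\simeq\id_F$, and invert $E\ve\circ\eta E$.
The last map is idempotent up to homotopy, so it becomes homotopic to the identity.

Given an object $F$ of a monoidal category, the space of the remaining data is therefore empty unless $F$ has a right dual.
In that case it is contractible.
Indeed, the pairs $(E,\eta)$ exhibiting a duality form a contractible space, and $\ve$ together with the homotopy is a point of a fiber of the equivalence $\Map(FE,I)\to\Map(F,F)$.

Now invert $0\to F^2$.
Finally, adjoin a right dual of $T$ in the same way, and invert its unit and counit.
\end{proof}

From now on $\cU$ denotes this category.
A $\cU$-module is a category $\cC$ with a spherical differential in $\End(\cC)$.

\begin{lemma}\label{modfun}
Let $b:\cC\to\cD$ be a functor between $\cU$-modules, and let $\theta:Fb\to bF$ be an isomorphism whose mate $\psi:bE\to Eb$ is an isomorphism.
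Then $b$ extends to a module functor.
\end{lemma}
\begin{proof}
An action of $\cU$ on the arrow $b$ is a monoidal functor from $\cU$ to
$$\End(b)=\End(\cC)\times_{\Fun(\cC,\cD)}\End(\cD).$$
So we must show that $(F,F,\theta)$ is a spherical differential in $\End(b)$.
The identities satisfied by mates say that the two units, and the two counits, lift to a unit and a counit between $(F,F,\theta)$ and $(E,E,\psi^{-1})$.
The two zigzag composites are invertible, since the projection to $\End(\cC)\times\End(\cD)$ is conservative.
This suffices for a duality.
Finally, an object of $\End(b)$ is zero, or invertible, if both of its components are.
\end{proof}

\subsection{The module $\cG$}
Let $\Gm$ act on $\mathbb{P}^1_k$ by scaling, and let $i_0,i_\infty$ be the inclusions of the fixed points.

\begin{defn}
Let $\cG=\cG_{-1}\oplus\cG_0\oplus\cG_1$, where $\cG_{\pm1}=\Perf(B\Gm)$ and $\cG_0=\Perf([\mathbb{P}^1/\Gm])$.
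Define $F$ by
$$\cG_{-1}\xra{\ i_{\infty*}\ }\cG_0\xra{\ i_0^*\ }\cG_1\longrightarrow0.$$
Then $F^2=0$, and $F$ has a right adjoint $E$ with components $i_\infty^!$ and $i_{0*}$.
\end{defn}

Let $\sI_n=\mathcal{O}(n[\infty]-n[0])$ and $\sJ_n=\sI_n(-[0])$, viewed as equivariant sheaves of rational functions.
Let $x_n:\sJ_n\to\sI_n$ and $y_n:\sJ_n\to\sI_{n+1}$ be the inclusions.
These sheaves are $\mathcal{O}$ and $\mathcal{O}(-1)$ with all their twists by characters.
They generate $\cG_0$, by Beilinson's resolution of the diagonal.

The \v{C}ech complex shows that the invariant part of $R\Gamma(\mathcal{O}(a[0]+b[\infty]))$ is $k$ if $a,b\geq0$, is $k[-1]$ if $a,b<0$, and is zero otherwise.
So the identities, the $x_n$ and the $y_n$ form a basis of all morphisms between the generators.
In other words, $\cG_0$ is the free category on the quiver
\begin{equation}\label{zigzag}
\cdots\longrightarrow\sI_0\xleftarrow{x_0}\sJ_0\xra{y_0}\sI_1\xleftarrow{x_1}\sJ_1\longrightarrow\cdots.
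\end{equation}
The categories $\cG_{-1}$ and $\cG_1$ are free on the objects $\se_n=E\sI_n$ and $\sff_n=F\sI_n$.
Thus a functor out of $\cG$ is given by an arbitrary choice of images for these objects and arrows.

Put $\sX_n=E\sff_n$ and $\sY_n=F\se_n$.
Then $\sX_n=\cone(x_n)$, the map $\sI_n\to\sX_n$ being the unit.
Likewise $\sY_n=\fib(y_n)$, the composite $\sY_n\to\sJ_n\to\sI_n$ being the counit.
Restriction to the fixed points gives
\begin{equation}\label{table}
F\sX_n=\sff_n\oplus\sff_{n+1}[1], \qquad E\sY_n=\se_n\oplus\se_{n+1}[-1], \qquad F\sY_n=E\sX_n=0.
\end{equation}

\begin{lemma}\label{Gsph}
The functor $F$ is a spherical differential. Hence $\cG$ is a $\cU$-module.
\end{lemma}
\begin{proof}
On $\cG_0$, the functors $J$ and $L$ are tensor products with $\mathcal{O}(-[0])$ and $\mathcal{O}([\infty])$.
On $\cG_1$ we have $J=\id$ and $L\sff_n=\sff_{n+1}[2]$, by (\ref{table}).
On $\cG_{-1}$ we have $L=\id$ and $J\se_n=\se_{n+1}[-2]$.
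All these functors are equivalences.
\end{proof}

\begin{lemma}\label{GA}
There is an equivalence $\cG\simeq\Perf(A)$ which sends $\sI_n,\sX_n,\se_n,\sff_n$ to $P(I)\{n\}$, $P(EF)\{n\}$, $P(E)\{n\}$, $P(F)\{n\}$.
\end{lemma}
\begin{proof}
These objects generate $\cG$.
By (\ref{zigzag}), the nonzero complexes of morphisms among the $\sI_n$ and $\sX_n$ are
\begin{gather*}
\Hom(\sI_n,\sI_n)=\Hom(\sI_n,\sX_n)=\Hom(\sX_n,\sX_n)=k,\\
\Hom(\sX_n,\sI_{n+1})=\Hom(\sX_n,\sX_{n+1})=k[-1].
\end{gather*}
The last two are generated by the map induced by $y_n$ and by its composite with $\sI_{n+1}\to\sX_{n+1}$.
So the morphisms between $\sI_n[n],\sX_n[n],\se_n[n],\sff_n[n]$ lie in degree zero, and these objects form the same ordinary $k$-linear category as the modules $P(\Gamma)\{n\}[n]$.
A DG category with cohomology in degree zero is equivalent to its cohomology.
\end{proof}

The category $\cG$ has a full exceptional collection, so its generators reach every object without taking direct summands.
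This justifies the identification with $HP(A)$ in the introduction.

\subsection{The module $\cG$ is free}

\begin{prop}\label{free}
The module functor $a:\cU\to\cG$, $Z\mapsto Z\cdot\sI_0$, is an equivalence.
\end{prop}
\begin{proof}
Define a functor $b:\cG\to\cU$ by
$$\sI_n\mapsto T^n,\quad \sJ_n\mapsto JT^n,\quad x_n\mapsto xT^n,\quad y_n\mapsto yT^n,\quad \se_n\mapsto ET^n,\quad \sff_n\mapsto FT^n.$$
By Lemma \ref{twists} there are isomorphisms
\begin{equation}\label{bXY}
b\sX_n\cong EFT^n, \qquad b\sY_n\cong FET^n,
\end{equation}
under which $b$ sends the unit $\sI_n\to\sX_n$ to $\eta T^n$, and the counit $\sY_n\to\sI_n$ to $\ve T^n$.

We make $b$ a module functor.
As $\cG_{\pm1}$ are free on objects, (\ref{bXY}) defines natural isomorphisms $\psi:bE\to Eb$ on $\cG_1$ and $\theta:Fb\to bF$ on $\cG_{-1}$.
On $\cG_0$, define $\theta$ to be the mate of this $\psi$, and $\psi$ to be the mate of this $\theta$.
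The remaining components are maps between zero functors.
Then $\theta$ and $\psi$ are mates on all of $\cG$, and we check that they are invertible on $\cG_0$.
\begin{itemize}
\item The objects $\sI_n$ and $\sY_n$ generate $\cG_0$. At $\sI_n$, the map $\theta$ is $(\ve F\circ F\eta)T^n=\id$. At $\sY_n$ its source and target vanish.
\item The objects $\sI_n$ and $\sX_n$ generate $\cG_0$. At $\sI_n$, the map $\psi$ is $(E\ve\circ\eta E)T^n=\id$. At $\sX_n$ its source and target vanish.
\end{itemize}
By Lemma \ref{modfun}, $b$ is a module functor.
Now $ba$ is an endofunctor of the free module $\cU$ which fixes $I$, so $ba\cong\id$.

On the other hand, the description of $J$ and $L$ in the proof of Lemma \ref{Gsph} shows that $ab$ fixes $\sI_n,\sJ_n,\se_n,\sff_n$ up to isomorphism, and fixes $x_n,y_n$ up to units of $k$.
So $ab$ is an equivalence.
Hence $a$ and $b$ are inverse equivalences.
\end{proof}

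\subsection{Rigidity and uniqueness}
We now identify $\cU$, $\cG$ and $\Perf(A)$.
The next lemma is an instance of a known property of spherical adjunctions \cite{AL,DKSS,AG}.

\begin{lemma}\label{dual}
The object $G=FJ^{-1}[-1]\cong FT^{-1}[-1]$ is a right dual of $E$.
The units of the two dualities give an isomorphism $F\oplus G\to GEF$.
\end{lemma}
\begin{proof}
The two expressions for $G$ agree since $FL\cong F$.
Consider the map
$$\Hom(Z',FZ)\to\Hom(EZ',JZ[1])$$
given by applying $E$ and composing with $EF\to J[1]$.
We check on generators that it is invertible.
Both sides vanish if $Z=\sY_n$, if $Z'=\sX_m$, or if the parities do not match.

For $(Z',Z)=(\sff_m,\sI_n)$, both sides vanish unless $m=n$.
In that case $\id$ goes to the generator $\sX_n\to\sJ_n[1]$.
For $(Z',Z)=(\sI_m,\se_n)$, both sides vanish unless $m=n+1$.
In that case $E$ sends the generator $\sI_{n+1}[-1]\to\sY_n$ to the inclusion of the second summand in (\ref{table}), which maps isomorphically to $J\se_n[1]$.

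Thus $EG\to I$ is the counit of a duality.
By construction, the composite $F\to GEF\to GJ[1]\cong F$ is the identity.
This splits the triangle $G\to GEF\to GJ[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (1) follows from Lemmas \ref{exist} and \ref{GA} and Proposition \ref{free}.
By Lemma \ref{twists}, $[T]=1-[E][F]-[F][E]$, and this class commutes with $[E]$ and $[F]$.
So there is a ring map $\ut\to\K_0(\cU)$.
It sends the basis $\{\Gamma T^n\}$, where $\Gamma\in\{I,E,F,EF\}$, to a basis.

The objects $E$ and $F\cong GJ[1]$ have left and right duals, by Lemma \ref{dual}.
Objects with both duals form a thick subcategory closed under products.
Hence $\cU$ is rigid.

For (2), right multiplication by $T$ translates the quiver (\ref{zigzag}) and the objects $\se_n,\sff_n$ by one step, as does $\{1\}$.
By (\ref{table}),
$$F\cdot EF=F\oplus F\{1\}[1],\qquad EF\cdot E=E\oplus E\{1\}[-1],$$
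and $EF\cdot EF=EF\oplus EF\{1\}[1]$.
Also $FE=\fib(J\to T)$ is the twisted complex $I\to EF[-1]\to I\{1\}[-1]$ formed by the two arrows of $A$.
The remaining products are evident. This is Tian's list.

We prove (3). Let $F'=\sff_0$. Then $F'\star F'=0$ by parity.
A dual of an object has the opposite parity and the opposite endomorphism algebra.
So the right dual $E'$ of $F'$ is a shift of some $\se_m$.
Likewise the left dual $E''$ of $F'$ is a shift of some $\se_i$, and the right dual $G'$ of $E'$ is a shift of some $\sff_j$.
For $Z\in\cG_0$ put
$$h(Z)=\sum_n\dim H^*\Hom(\sI_n,Z)+\sum_n\dim H^*\Hom(Z,\sI_n).$$
We have $h(E'\star F')=h(F'\star E')=2$, since
\begin{align*}
\Hom(\sI_n,E'\star F')&=\Hom(F'\{n\},F'), & \Hom(E'\star F',\sI_n)&=\Hom(F',G'\{n\}),\\
\Hom(\sI_n,F'\star E')&=\Hom(E''\{n\},E'), & \Hom(F'\star E',\sI_n)&=\Hom(E',E'\{n\}).
\end{align*}

The number $h(Z)$ depends only on the underlying complex on $\mathbb{P}^1$, which is a sum of shifted line bundles and torsion sheaves.
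It equals $|d+1|+|d-1|\geq2$ on $\mathcal{O}(d)$, and twice the length on a torsion sheaf.
Our two products have the classes $\pm T^mEF$ and $\pm T^mFE$, which are of rank zero.
So they are shifts of sheaves of length one, namely shifts of $\sX_m$ and $\sY_m$.

The unit and the counit of the duality are nonzero.
This forces $m=0$, and identifies them with $\sI_0\to\sX_0$ and $\sY_0\to\sI_0$.
Hence the objects $J$ and $T$ attached to $F'$ are $\sJ_0$ and $\sI_1$, and the maps $x$ and $y$ are nonzero.
Since $\sI_1$ is $\star$-invertible, $F'$ is a spherical differential.
The resulting monoidal functor $\cU\to(\cG,\star)$ fixes $\sI_n,\sJ_n,\sff_n$, sends $\se_n$ to a shift of itself, and sends $x_n,y_n$ to nonzero maps.
So it is an equivalence.
\end{proof}

\begin{rmk}\label{rmkN}
Write $\rho=\rho(I,EF)$ and $\rho'=\rho(EF,I)$. In $A\ot A$ we have
$$(\rho\ot e(EF))\,(e(EF)\ot\rho')=(e(I)\ot\rho')\,(\rho\ot e(I)).$$
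With the formulas (4) and (5) of \cite[Section 2.4.2]{Ti}, the left side kills the generator of $N(I,EF)$.
The right side sends it to $\rho'\rho$ times the generator of $N(EF,I)$, which is nonzero.
So those formulas need correcting.
The product of $\cU$ provides a correction with the same underlying left modules.
\end{rmk}

\section{The categorification of the Hopf structure}
We define $\os$ in Section 3.1, prove in Section 3.2 that it produces $\cU$-modules, and prove associativity in Section 3.3.
Section 3.4 treats the Hopf axioms, and Section 3.5 the algebra $B$.

The definition of $\os$ is a graded, homotopy invariant form of the one in \cite{MR}, and an instance of the totalization of \cite{CDW}.
For spherical Beck--Chevalley cubes, the analogue of Proposition \ref{sph} is \cite[Proposition 5.4.4]{CDW}.

\subsection{The tensor product}
Let $\cC_1,\cC_2$ be graded modules, and let $\cD=\cC_1\ot\cC_2$.
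It is the direct sum of subcategories $\cD_w$ indexed by {\em weights} $w=(p,q)$.
Write $w^{\pm}=(p\pm1,q\mp1)$. On $\cD_{(p,q)}$ put
$$F_1(a\ot b)=Fa\ot b, \qquad F_2(a\ot b)=a\ot Fb\,[p].$$
These are spherical differentials, with associated $E_i,\ve_i,J_i,L_i,T_i$.
There is a canonical isomorphism $\sigma:F_2F_1\to F_1F_2[1]$.
Its mates are invertible, as the two functors act on different factors.

\begin{defn}\label{deftot}
Let $\cC_1\os\cC_2=\Tot(F_2,F_1)$ be the category of pairs $(M,\pi)$, where $M\in\cD$ and $\pi:F_2M\to F_1M[1]$. Thus
$$\Hom((M',\pi'),(M,\pi))=\fib\big(\Hom(M',M)\to\Hom(F_2M',F_1M[1])\big),$$
where the map is $f\mapsto\pi\circ F_2f-F_1f[1]\circ\pi'$.
It is graded by $p+q$.
Let $N=\fib(\pi)$.
The triangle $F_1M\to N\to F_2M$ gives isomorphisms $F_2F_1M\cong F_2N$ and $F_1N\cong F_1F_2M$.
So $\sigma$ is a map $F_2N\to F_1N[1]$, and we put $F(M,\pi)=(N,\sigma)$.
\end{defn}

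As $\sigma$ is invertible, $F^2=0$.
Let $U(M,\pi)=M$. By definition there is a triangle
\begin{equation}\label{UF}
F_1U\to UF\to F_2U.
\end{equation}
Put $\Theta=E_2F_1[1]$. Then $\Theta^2=0$ and $\Theta\cD_w\subset\cD_{w^+}$.
The map $\pi$ amounts to a map $c:M\to\Theta M$. Define
$$jM=(M,0),\qquad \iota M=(M\oplus\Theta M,\ c=\text{projection to }\Theta M),\qquad W(M,\pi)=\fib(c).$$
The formula for morphisms shows that $j\dashv W$ and $U\dashv\iota$.
Clearly $Uj=W\iota=\id$.
The unit of the second adjunction fits into a triangle
\begin{equation}\label{res}
Z\to\iota UZ\to\iota\Theta UZ,
\end{equation}
and we have
\begin{equation}\label{hom}
\Hom(\iota M',\iota M)=\Hom(M',M)\oplus\Hom(\Theta M',M).
\end{equation}

Consequently $\iota$ is fully faithful on each $\cD_w$, and the subcategories $\iota\cD_w$ form a semiorthogonal decomposition.
The components of $Z$ are the objects $\iota((WZ)_w)$.
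In particular $\iota$ induces an isomorphism on $\K_0$.
Similarly, $Z$ is an iterated extension of the objects $j((UZ)_w)$.

\begin{lemma}\label{Eiota}
The functor $F$ has a right adjoint $E$.
For $M\in\cD_w$, the object $E\iota M$ is
$$Q=(E_1M\oplus E_2L_1M,\ \pi),\qquad \pi:F_2E_2L_1M\xra{\ve_2}L_1M\xra{\partial}F_1E_1M[1],$$
where $\partial$ is the boundary map.
The right adjoint of (\ref{UF}) is a triangle
\begin{equation}\label{Etri}
\iota E_2M\to E\iota M\to\iota E_1M\xra{\alpha}\iota E_2M[1].
\end{equation}
Up to sign, $\alpha$ is the projection $\iota E_1M\to\iota\Theta E_1M$ followed by $\iota(E_2\ve_1)[1]$.
\end{lemma}
\begin{proof}
The component of $UFQ$ of weight $w=(p,q)$ is $\fib(\partial\ve_2)$.
It has a natural map $e$ to $\fib(\partial)=M$.
We claim that $e$ induces an isomorphism $\Hom(Z,Q)\to\Hom(UFZ,M)$.
It suffices to take $Z=jM'$ with $M'$ homogeneous.

In weight $(p-1,q)$ both sides are $\Hom(F_1M',M)$.
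In weight $(p,q-1)$ the left side is the fiber of $\Hom(F_2M',\partial)$, which is $\Hom(F_2M',M)$.
In all other weights both sides vanish; in weight $(p+1,q-2)$ this uses $E_2F_1E_2=0$.

So $\Hom(F(-),\iota M)$ is represented by $Q$.
As the objects $\iota M$ generate, $E$ exists.
The triangle (\ref{Etri}) comes from applying $E_2$ to $M\to L_1M\to F_1E_1M[1]$ in the second component of $Q$.
This gives the formula for $\alpha$.
\end{proof}

\subsection{The action of $\cU$ on the tensor product}

\begin{prop}\label{sph}
The functor $F$ is a spherical differential on $\cC_1\os\cC_2$.
\end{prop}
\begin{proof}
By Lemma \ref{twists} it suffices to show that $T=JL\cong LJ$ is an equivalence.

\smallskip
\n{\em Step 1: the functor $J$.}
For $Z=(M,\pi)$ and $N=\fib(\pi)$, let $\Phi Z$ be the fiber of the map $M\to E_1N$ adjoint to $F_1M\to N$.
Factoring this map through $E_1F_1M$ gives a triangle
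\begin{equation}\label{Phi}
J_1UZ\to\Phi Z\to E_1F_2UZ[-1].
\end{equation}
We claim that $WJ\cong J_2\Phi$.
A map $jM'\to Z$ is a map $M'\to M$ with a lift of $F_2M'\to F_2M$ to $N$.
A map $FjM'\to FZ$ is a pair of maps $F_1M'\to N$ and $F_2M'\to N$, with a homotopy between the two induced maps $F_2F_1M'\to F_2N$.
Hence
$$WZ=M\times_{E_2F_2M}E_2N, \qquad WEFZ=E_1N\times_{E_2F_2E_1N}E_2N,$$
where we used $E_1E_2F_2\cong E_2F_2E_1$.
The unit is the identity on $E_2N$, and is induced by $M\to E_1N$ on the other two corners.
Taking fibers gives $WJZ=\fib(\Phi Z\to E_2F_2\Phi Z)$, as claimed.

\smallskip
\n{\em Step 2: the functor $L$.}
Let $M\in\cD_w$, with $w=(p,q)$. Apply $U$ to the counit $FQ\to\iota M$.
In weight $w^-$ we get $F_2E_1M\to0$.
In weight $w$ we get $e$, whose cone is the cone $L_2L_1M$ of $\ve_2$.
In weight $w^+$ we get
$$F_1E_2M\cong F_1E_2L_1M\xra{\Theta e\circ c}\Theta M.$$
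The adjoint of this map is $F_1\ve_2[1]\circ\sigma$.
So it is a mate of $\sigma$, and it is invertible. Therefore
\begin{equation}\label{UL}
UL\iota M=L_2L_1M\oplus F_2E_1M[1]\in\cD_w\oplus\cD_{w^-}.
\end{equation}

\smallskip
\n{\em Step 3: the functor $T$ on $\iota\cD_w$.}
By (\ref{Phi}), (\ref{UL}) and $F_2^2=0$, the object $\Phi L\iota M$ lies in weights $w$ and $w^-$.
Its component of weight $w$ is $J_1L_2L_1M$.
To find the other component, evaluate (\ref{UF}) in weight $(p,q+1)$ on $FQ$ and on $\iota M$.
We obtain the triangles
$$F_1F_2E_1M\to0\to F_2F_1E_1M, \qquad 0\to F_2M\xra{\id}F_2M.$$
The boundary map of the first is $\sigma$, and the counit acts on the third terms by $F_2\ve_1$.
Passing to cones, the first map of (\ref{UF}) for $L\iota M$ is, in this weight,
$$\pm F_2\ve_1\circ\sigma^{-1}:F_1F_2E_1M[1]\to F_2M.$$
Its adjoint $F_2E_1M[1]\to E_1F_2M$ is a mate of $\pm\sigma^{-1}$, so it is invertible.
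By the definition of $\Phi$, the component of weight $w^-$ vanishes.

By Step 1, $WT\iota M\cong J_2J_1L_2L_1M$, naturally in $M$.
So $T$ restricts to an autoequivalence of each $\iota\cD_w$.

\smallskip
\n{\em Step 4: the functor $T$ on $j\cD_w$.}
By Step 1, $JjM$ is an extension of objects of $\iota\cD_w$ and $\iota\cD_{w^-}$.
By (\ref{UL}), all weights of $ULJjM$ have first entry at most $p$.
By (\ref{res}) and Step 3, all weights of $UTjM$ have first entry at least $p$.
Hence $TjM\in j\cD_w$.

\smallskip
\n{\em Step 5: conclusion.}
Let $M'\in\cD_{w'}$ and $M\in\cD_w$, and consider
$$\Hom(jM',\iota M)\to\Hom(TjM',T\iota M).$$
If $w'\neq w$, both sides vanish by Steps 3 and 4.
Suppose $w'=w$.
The cone of $jM'\to\iota M'$ is $j\Theta M'$, which has another weight.
So we may replace $jM'$ by $\iota M'$, and the map is invertible by Step 3.
Both families of objects generate, so $T$ is fully faithful.
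It is essentially surjective by Step 3.
\end{proof}

Thus $\cC_1\os\cC_2$ is a graded $\cU$-module.
Identify its Grothendieck group with $\K_0(\cD)$ by $\iota$.
By (\ref{Etri}), $E$ acts as $E_1+E_2$.
Since $U\iota=1+\Theta$, the triangle (\ref{UF}) shows that $F$ acts as
$$(1-\Theta)(F_1+F_2)(1+\Theta)=F_2+(1-F_2E_2-E_2F_2)F_1=F_2+T_2F_1.$$
These operators are $\Delta(E)$ and $\Delta(F)$. The shift $[p]$ supplies the Koszul sign.

Two degree preserving module functors $\phi_i:\cC_i\to\cC_i'$ induce a functor $\phi_1\os\phi_2$, which commutes with $F$, $U$ and (\ref{UF}).
It commutes with $\iota$, because $\phi_1\ot\phi_2$ commutes with $\Theta$.
By (\ref{Etri}), the mate which compares it with $E$ is invertible on the generators $\iota M$.
So $\phi_1\os\phi_2$ is a module functor, by Lemma \ref{modfun}.

The category $\Perf(k)$, placed in degree $0$ with $F=0$, is a unit for $\os$.
This is immediate from Definition \ref{deftot}.

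\subsection{Associativity}

\begin{prop}\label{assoc}
There is an equivalence of graded modules $(\cC_1\os\cC_2)\os\cC_3\simeq\cC_1\os(\cC_2\os\cC_3)$ which commutes with the forgetful functors to $\cD=\cC_1\ot\cC_2\ot\cC_3$.
\end{prop}
\begin{proof}
By Lemma \ref{modfun} we only need an equivalence which commutes with $F$.
We give a DG category which models both sides.

\smallskip
\n{\em Step 1: strict models.}
Represent each $\cC_a$ by a DG category with free morphism complexes and a zero object, and $F$ by a DG functor.
Replace it by the equivalent DG category of triples $(z,z',Fz\to z')$ in which the arrow is a homotopy equivalence.
There $F$ is modeled by the functor which sends such a triple to $(z',0,Fz'\to0)$.
This functor has square zero on the nose.

Now model $\cD$ by the perfect cofibrant modules over the tensor product.
It carries DG functors $F_1,F_2,F_3$ with $F_a^2=0$, where $F_a$ includes the shift by the total parity of the earlier factors.
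For $a>b$ there are closed natural isomorphisms $\sigma_{ab}:F_aF_b\to F_bF_a$ of degree $1$.
They are canonical up to signs which depend only on the weight in $\Z^3$.
Call a choice of signs {\em admissible} if
\begin{equation}\label{YB}
\sigma_{21}F_3\circ F_2\sigma_{31}\circ\sigma_{32}F_1=F_1\sigma_{32}\circ\sigma_{31}F_2\circ F_3\sigma_{21}.
\end{equation}

We use the usual DG model of $\Tot$.
An object of $\Tot(F_a,F_b)$ is an object $M$ together with a twisted complex $(F_aM\to F_bM)$.
A morphism is a morphism $f$ together with a triangular morphism of twisted complexes whose diagonal is $(F_af,F_bf)$.

\smallskip
\n{\em Step 2: the category $\cT$.}
Fix admissible signs. An object of $\cT$ is a triple $(M,N,O)$.
Here $M\in\cD$, and $N$ is a one-sided twisted complex on $F_3M,F_2M,F_1M$, with components $\pi_{ab}$ for $a>b$.
Write $ab$ for $F_aF_bM$.
Then $O$ is a one-sided twisted complex on $32,31,23,21,13,12$, in this order, subject to two conditions:
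\begin{itemize}
\item the component $ab\to ac$ is $F_a\pi_{bc}$;
\item the block from $O^+=32\oplus31\oplus21$ to $O^-=23\oplus13\oplus12$ is $\sigma=\sigma_{32}\oplus\sigma_{31}\oplus\sigma_{21}$.
\end{itemize}
The first condition says that $O$ is a twisted complex on $F_3N,F_2N,F_1N$.
A morphism of $\cT$ is a triple $(f,g,h)$, where $g$ is triangular with diagonal $(F_af)$, where $h$ is block triangular with diagonal $(F_ag)$, and where the blocks $O^+\to O^-$ of both $h$ and $dh$ vanish.

The components of $O$ which are not prescribed are
$$u:31\to21,\qquad v:23\to13,\qquad \omega:32\to21,\qquad \omega':23\to12.$$
The Maurer--Cartan equation for $O$ amounts to
\begin{gather}
u=-\sigma_{21}^{-1}(F_1\pi_{32})\sigma_{31},\qquad v=-\sigma_{31}(F_3\pi_{21})\sigma_{32}^{-1},\qquad \omega'=-\sigma_{21}\omega\sigma_{32}^{-1},\label{MC1}\\
d\omega+u(F_3\pi_{21})+(F_2\pi_{31})\sigma_{32}=0,\qquad d\omega'+\sigma_{21}(F_2\pi_{31})+(F_1\pi_{32})v=0.\label{MC2}
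\end{gather}
Given (\ref{MC1}), the second equation of (\ref{MC2}) is the first one multiplied by $\sigma_{21}$ on the left and by $\sigma_{32}^{-1}$ on the right.
So an object is determined by $M$, $N$ and either one of $\omega,\omega'$, subject to one equation.

The condition on $dh$ says that $\sigma$ intertwines the diagonal blocks of $h$ on $O^+$ and $O^-$.
So a morphism is freely determined by $f$, $g$ and either one of the components $32\to21$, $23\to12$ of $h$.

Define $\Psi(M,N,O)=(N,O,O')$, where $O'$ is determined by $\omega=0$.
The first equation of (\ref{MC2}) for this triple is exactly (\ref{YB}).
The twisted complex $O'$ consists of the six objects $F_aF_bF_cM$, and its components are built from $\sigma$ alone.
So $\Psi$ is a DG functor, with $\Psi(f,g,h)=(g,h,\bigoplus F_aF_bF_cf)$.

\smallskip
\n{\em Step 3: the two bracketings.}
The evident functor $\cC_1\ot(\cC_2\os\cC_3)\to\Tot(F_3,F_2)$ is an equivalence, by (\ref{res}) and (\ref{hom}).
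Under it, the two differentials on the source become the total differential $F_{32}$ and a lift of $F_1$.
Their commutation isomorphism has the diagonal form $\sigma_{31}\oplus\sigma_{21}$.
This fixes a choice of signs.
The commutation isomorphism is closed in $\cD$, which says that the lift of $F_1$ sends $(M,\pi_{32})$ to $(F_1M,u)$.
It is closed in $\Tot(F_3,F_2)$, which is the identity (\ref{YB}).

An object of $\cC_1\os(\cC_2\os\cC_3)=\Tot(F_{32},F_1)$ is therefore a pair $Z=(M,\pi_{32})$ with a closed map $F_{32}Z\to F_1Z$ of degree $1$.
This map has components $\pi_{31},\pi_{21},\omega$.
Being closed means that $N$ is a twisted complex and that the first equation of (\ref{MC2}) holds.
The morphisms are described in the same way.
So passing from $O$ to its quotient on $32,31,23,21$ gives an isomorphism of DG categories $\cT\to\Tot(F_{32},F_1)$.

Under this isomorphism, the object of $\Tot(F_3,F_2)$ underlying $\Psi(M,N,O)$ is the twisted complex $(F_{32}Z\to F_1Z)$.
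Restrict the structure map of $\Psi(M,N,O)$ to $F_{32}F_1Z$ and project to $F_1F_{32}Z$.
The result is part of the block $O^+\to O^-$, so it is $\sigma_{31}\oplus\sigma_{21}$.
This identification is strictly natural, as the same block of $h$ vanishes.
These properties are the definition of the differential in Definition \ref{deftot}.
So $\Psi$ models $F$.

For $(\cC_1\os\cC_2)\os\cC_3=\Tot(F_3,F_{21})$ we argue in the same way, using the subcomplex of $O$ on $23,21,13,12$.
Here the lift of $F_3$ is $(F_3M,v)$, the commutation isomorphism is $\sigma_{32}\oplus\sigma_{31}$, and the structure map has components $\pi_{32},\pi_{31},\omega'$.
So this bracketing is also modeled by $(\cT,\Psi)$, for a second admissible choice of signs.

\smallskip
\n{\em Step 4: signs.}
The ratio of two choices of signs is a $\{\pm1\}$-valued $2$-cochain on the standard cubical decomposition of $\mathbb{R}^3$.
If both are admissible, it is a cocycle, and hence the coboundary of a $1$-cochain.
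Multiplication by this $1$-cochain defines automorphisms of $F_1,F_2,F_3$ which carry one choice to the other.
So the two pairs $(\cT,\Psi)$ are isomorphic over $\cD$.
\end{proof}

\subsection{The Hopf axioms}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assertions about $\os$ have been proved.
Since $\cU$ has a full exceptional collection, $\K_0(\cU\ot\cU)=\ut\ot\ut$.
Hence $\K_0(\delta)=\Delta$.

(1) A module functor out of $\cU$ is determined by its value on $I$.
The two values here are $\iota(\iota(I\ot I)\ot I)$ and $\iota(I\ot\iota(I\ot I))$.
Each is the image of $I\ot I\ot I$ under the right adjoint of the forgetful functor.
So they correspond under Proposition \ref{assoc}.

(2) Let $\cu$ classify the spherical differential $0\in\Perf(k)$.
Both composites are module endofunctors of $\cU$ which fix $I$.

(3) Let $\cU^{\mathrm{rev}}$ be $\cU$ with the reversed product.
In $\cU^{\mathrm{rev}}$, the object $G$ of Lemma \ref{dual} has square zero and right dual $E$.
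Its unit $I\to GE$ and counit $EG\to I$ are the duals of $\ve$ and $\eta$.
So $G$ is a spherical differential, with twists $L^{-1}$ and $J^{-1}$.
We get a monoidal functor $S_0:\cU\to\cU^{\mathrm{rev}}$ with $S_0F=G$, $S_0E=E$ and $S_0T=T^{-1}$.
Its square fixes $E$, and hence the left dual $F$ of $E$. So $S_0^2\cong\id$.
Put $S=S_0[p(p-1)/2]$ in parity $p$.
Since $[G]=-FT^{-1}$, this functor lifts the antipode.

Let $\mu_0(a\ot b)=S(a)b$.
We have $\Theta(a\ot b)=Fa\ot Eb\,[-p(a)]$, so $\mu_0\Theta(a\ot b)=S(a)GEb$.
The unit $I\to GE$ thus gives a natural map $\gamma:\mu_0\to\mu_0\Theta$. Define
$$\mu(M,\pi)=\fib\big(\mu_0(c)-\gamma:\mu_0M\to\mu_0\Theta M\big).$$
Then $\mu\iota\cong\mu_0$, and $\mu$ sends the projection $\iota M\to\iota\Theta M$ to $\gamma$.

Let $M=a\ot b$.
Up to shifts and signs, $\mu FjM$ is the fiber of $S(a)(F\oplus G\to GEF)b$.
This is zero by Lemma \ref{dual}.
By Lemma \ref{Eiota}, the map $\mu(\alpha)$ is, up to shift and sign, $S(a)(E\to EGE\to E)b$.
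This is a zigzag composite, so $\mu E\iota M=0$.
Hence $\mu F=\mu E=0$.

It follows that $\mu\delta$ kills $\se_n,\sff_n,\sX_n,\sY_n$.
So it inverts all arrows of (\ref{zigzag}), and it sends $\sI_0$ to $I$.
The quiver is a tree, so these properties determine the functor up to isomorphism.
The functor $\cu(-)\ot I$ has the same properties.
\end{proof}

\begin{prop}\label{nogo}
\mbox{}
\begin{enumerate}
\item There is no bifunctor $\star$ on $\cU\os\cU$, exact in each variable and lifting the product of $\ut\ot\ut$, for which $\delta$, $\iota(-\ot I)$ and $\iota(I\ot-)$ preserve products of objects.
\item If $\mu':\cU\os\cU\to\cU$ satisfies $\mu'\iota(a\ot b)\cong aS(b)$ on objects, then $\mu'\delta(E)\cong E\oplus E[1]\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write (\ref{Etri}) for $M=I\ot I$ as $Z'\to Z\to Z''\xra{\alpha}Z'[1]$.
Here $Z'=\iota(I\ot E)$, $Z=\delta(E)$ and $Z''=\iota(E\ot I)$.

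(1) All three objects would have square zero.
So both maps in $Z''\star Z'\to Z''\star Z\to Z'[1]\star Z$ would be invertible.
Their composite factors through $Z'[1]\star Z'=0$.
Hence $Z''\star Z'=0$, although its class is $E\ot E\neq0$.

(2) By Lemma \ref{Eiota}, $\alpha$ factors through a shift of $\iota(FE\ot E)$.
The functor $\mu'$ kills this object, so it splits the triangle.
\end{proof}

\subsection{The algebra $B$}
Let $k=\Ft$.
Tian's algebra $B$ is obtained from $A\ot A$, graded by the two $t$-degrees separately, by adding four arrows and some relations \cite[Section 3.1]{Ti}.
It is a sum of blocks $B_i$ indexed by the total parity, where $-2\leq i\leq2$.
The new arrow in $B_1$ is $I\ot F\to F\ot I$, and its products with the adjacent arrows are zero.

\begin{defn}
Let $B'$ be obtained from $B$ by replacing this arrow with an arrow $EF\ot F\to F\ot EF$ of degree zero, which satisfies no relation.
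\end{defn}

\begin{prop}\label{propB}
We have $\cU\os\cU\simeq\Perf(B')$.
On the other hand, there are no adjoint exact functors $F\dashv E$ on $HP(B)$ which induce left multiplication by $\Delta(F)$ and $\Delta(E)$.
\end{prop}
\begin{proof}
Use the generators $\iota(\Gamma T^m\ot\Gamma'T^n)$. In (\ref{hom}) the second summand is
$$\Hom(\Theta(a\ot b),a'\ot b')=\Hom(a,Ea')\ot\Hom(Eb,b')\,[p(a)].$$
If each generator is shifted by $m+n-p(\Gamma)(p(\Gamma)-1)/2$, all morphisms lie in degree zero.
So the algebra of morphisms is formal.
It is the square zero extension of $A\ot A$ by this bimodule.

The first factor $\Hom(a,Ea')$ is the sum of two pieces.
One is a copy of $k$, for $(a,a')=(E,I)$.
The other is the free module $\Hom(-,EF)$, for $a'=F$.
Likewise the second factor is the sum of a copy of $k$, for $(b,b')=(I,E)$, and the free module $\Hom(EF,-)$, for $b=F$.
So the bimodule has four generators,
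\begin{gather*}
E\ot I\to I\ot E,\qquad E\ot F\to I\ot EF,\\
EF\ot I\to F\ot E,\qquad EF\ot F\to F\ot EF,
\end{gather*}
of cohomological degrees $1,1,0,0$.
The only relations are that the arrows of $A$ kill the copies of $k$.
These are Tian's relations (ii-B) and (iii-C).
They already force every path from $E\ot F$ to $F\ot E$ to vanish, so the algebra is $B'$.

For the second claim, let $\chi$ be the Euler form of $HP(B)$, computed in $t$-degree zero.
Take $u=EF\ot I$ and $v=F\ot EF$.
Then $\Delta(E)v=EF\ot EF$, so $\chi(u,\Delta(E)v)=1$.
But $\Delta(F)u=F(I-T)\ot T+EF\ot F$.
The first term pairs to zero with $v$, because of the second $t$-degree.
So does the second term, since all paths from $EF\ot F$ to $F\ot EF$ vanish in $B$.
Thus $\chi(\Delta(F)u,v)=0$, which rules out an adjunction.
\end{proof}

\section{The categorification of the representations}
In Section 4.1 we compute the tensor powers of the fundamental module.
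In Section 4.2 we compare them with $H(R_n)$.
Section 4.3 treats arbitrary representations.

\subsection{The modules $\cV_n$}
In Sections 4.1 and 4.2, categories are linear over $t$-graded complexes, and tensor products are taken over these.
Sections 3.1--3.3 apply without change.
Morphisms are composed from left to right, as paths are in \cite{Ti}.

\begin{defn}
Let $\Lambda=k[\rho]/(\rho^2)$, with $\rho$ in degree $(-1,-1)$.
Let $\cV=\Perf(k)\oplus\Perf(\Lambda)$, with the summands in parities $0$ and $1$.
Let $F$ be induction from $k$ to $\Lambda$, so that $E$ is restriction.
Put $\cV_0=\Perf(k)$ and $\cV_{n+1}=\cV_n\os\cV$.
\end{defn}

In parity $0$ we have $J=\{1\}$ and $L=\id$.
In parity $1$ we have $J=\id$, and $L[-1]$ is given by the kernel of $\Lambda\ot\Lambda\to\Lambda$.
This bimodule is free of rank one on each side, so it is invertible.
Hence $\cV$ is a graded $\cU$-module.
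With $|0\rangle=[k]$ and $|1\rangle=[\Lambda]$ we get $F|0\rangle=|1\rangle$ and $E|1\rangle=(1-t)|0\rangle$.
So $\K_0(\cV)=V_1$.

For a word $x\in\{0,1\}^n$ define $P(x)\in\cV_n$ by $P(\emptyset)=k$, $P(x0)=\iota(P(x)\ot k)$ and $P(x1)=\iota(P(x)\ot\Lambda)$.
These objects generate $\cV_n$.
Let $p(x)$ be the number of $1$'s in $x$. Including all $t$-degrees, put
$$\cH_n(x,y)=H^*\Hom(P(x),P(y)),\qquad \cE_n(x,y)=H^*\Hom(P(x),EP(y)[p(x)]).$$
Then $\cH_n$ is an algebra and $\cE_n$ is a bimodule over it, with $\cH_0=k$ and $\cE_0=0$.
Let $\Lambda^*=\Hom_k(\Lambda,k)$.

\begin{lemma}\label{rec}
The components of $\cH_{n+1}$ and $\cE_{n+1}$ are as follows, where $\cH_n$ and $\cE_n$ are evaluated at $(x,y)$:
$$\begin{array}{c|cccc}
 & (x0,y0) & (x0,y1) & (x1,y0) & (x1,y1)\\ \hline
\cH_{n+1} & \cH_n & 0 & \cE_n\ot\Lambda^* & \cH_n\ot\Lambda\\
\cE_{n+1} & \cE_n & \cH_n\ot\Lambda & 0 & \cE_n\ot(\End_k(\Lambda)/\Lambda)
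\end{array}$$
\end{lemma}
\begin{proof}
The first row is (\ref{hom}).
By (\ref{Etri}), $EP(y0)=\iota(EP(y)\ot k)$, and $EP(y1)$ is the fiber of
$$\alpha:\iota(EP(y)\ot\Lambda)\to\iota(P(y)\ot E\Lambda)[1-p(y)].$$
The first three entries of the second row now follow from (\ref{hom}) and $E^2=0$.
For the last entry, apply $\Hom(P(x1),-)$ to $\alpha$.
By Lemma \ref{Eiota}, the result is, up to sign, the tensor product of the identity of $\Hom(P(x),EP(y))$ with the split inclusion $\Lambda=\End_\Lambda(\Lambda)\to\End_k(\Lambda)$.
\end{proof}

By induction, $\cH_n$ and $\cE_n$ are free of finite rank, and their cohomological degree equals their $t$-degree.
A $t$-graded DG algebra whose cohomology has this property is formal, by truncation in the difference of the two degrees.
Therefore $\cV_n\simeq\Perf(\cH_n)$.

\subsection{The algebra $H(R_n)$}
Let $k=\Ft$.
We recall the presentation of $H_n=H(R_n)$ from \cite[Section 5.3]{Ti}, indexing the generators by positions in the word.
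There is an idempotent for each word of length $n$.
There is a loop $\rho_s$ at each word with $1$ in position $s$, and an arrow $r_s$ which changes $01$ to $10$ in positions $s,s+1$.
Their degrees are $(-1,-1)$ and $(1,1)$.
Generators in disjoint positions commute, and
$$\rho_s^2=0,\qquad r_{s+1}r_s=0,\qquad \rho_{s+1}r_sr_{s+1}=r_sr_{s+1}\rho_{s+1}.$$

\begin{prop}\label{Hn}
The graded algebras $H_n$ and $\cH_n$ are isomorphic.
\end{prop}
\begin{proof}
Let $D_n$ be the $H_n$-bimodule generated by elements $m_n$ of degree zero from $x0$ to $x1$, one for each word $x$ of length $n-1$.
The relations are that $m_n$ commutes with $H_{n-1}$ and, if $n\geq2$, that
\begin{equation}\label{Drel}
m_nr_{n-1}=0,\qquad \rho_nr_{n-1}m_n=r_{n-1}m_n\rho_n.
\end{equation}
We prove by induction that $H_n\cong\cH_n$ and $D_n\cong\cE_n$.
For $n=1$ both algebras are $k\times\Lambda$, and both bimodules are $\Lambda$.

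A path in $H_{n+1}$ contains $r_n$ at most once.
The relations which involve $r_n$ are the relations of $D_n$, with $r_n$ in place of $m_n$.
So the four components of $H_{n+1}$, in the order of Lemma \ref{rec}, are $H_n$, $0$, $D_n\ot\Lambda$ and $H_n\ot\Lambda$.
Here $\Lambda$ is spanned by $1$ and $\rho_{n+1}$, and $r_n=m_n\ot1$.
The $\Lambda$-module $\Lambda^*$ is free on the dual basis vector $\rho^*$, which has degree $(1,1)$, and $\rho\cdot\rho^*=1^*$.
So Lemma \ref{rec} gives $H_{n+1}\cong\cH_{n+1}$, with $r_n\mapsto m_n\ot\rho^*$.

Let $m=\id\ot1\in\cE_{n+1}(x0,x1)$.
It commutes with $H_n$, by naturality of (\ref{Etri}).
Let $u\ot\phi\in\cE_n\ot\Lambda^*\subset\cH_{n+1}$ and $\lambda\in\Lambda$.
Writing $\End_k(\Lambda)=\Lambda^*\ot\Lambda$, we have
\begin{equation}\label{act}
(u\ot\phi)\,m\,\lambda=u\ot[\phi\ot\lambda],\qquad m\,(u\ot\phi)=\phi(1)\,u.
\end{equation}
The first formula is the definition of the last entry in Lemma \ref{rec}.
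For the second, let $g:\iota M\to\iota M'$ correspond to $\bar g:\Theta M\to M'$ in (\ref{hom}).
The composite
$$\iota E_2M\to E\iota M\xra{Eg}E\iota M'\to\iota E_1M'$$
is adjoint to $F_1E_2M\to UFE\iota M\to U\iota M\to M'$.
By Step 2 of Proposition \ref{sph}, this is the canonical isomorphism $F_1E_2M\cong\Theta M$ followed by $\bar g$.
For $\bar g=u\ot\phi$ we obtain the second formula.

By (\ref{act}) we have $mr_n=0$, and
$$\rho_{n+1}r_nm+r_nm\rho_{n+1}=m_n\ot[\id_\Lambda]=0.$$
So $m_{n+1}\mapsto m$ defines a bimodule map $D_{n+1}\to\cE_{n+1}$.

In $D_{n+1}$, the relations (\ref{Drel}) give $m_{n+1}(D_n\ot1)=0$.
They also allow $\rho_{n+1}$ to be moved to the left across $(D_n\ot1)m_{n+1}$.
Hence the four components of $D_{n+1}$ are spanned by
$$m_{n+1}(D_n\ot\rho),\qquad H_nm_{n+1}\Lambda,\qquad 0,\qquad (D_n\ot\Lambda)m_{n+1}.$$
They are thus quotients of $D_n$, $H_n\ot\Lambda$, $0$ and $D_n\ot\Lambda$.
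By (\ref{act}), these four spaces map isomorphically onto the second row of Lemma \ref{rec}.
For the last one, note that $\Lambda^*\ot1$ is a complement of $\Lambda$ in $\End_k(\Lambda)$.
Therefore $D_{n+1}\cong\cE_{n+1}$.
\end{proof}

\subsection{Arbitrary representations}
The second part of Theorem \ref{thm3} is an equivariant form of the cone construction used by Ramzi, Sosnilo and Winges \cite[Proposition 3.7]{RSW}.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) By Section 3.1, $\cV_n$ has a semiorthogonal decomposition indexed by words.
The piece indexed by $x$ is $\Perf(\Lambda^{\ot p(x)})$, and its Grothendieck group is free over $\Z[t^{\pm1}]$ on $[P(x)]$.
By Section 3.2, $\ut$ acts through the iterated comultiplication.
So $\K_0(\cV_n)=V_1^{\ot n}$.
The other claims were proved in Sections 4.1 and 4.2.

(2) Write the given module as the cokernel of a map of free $\ut$-modules.
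Lift this map to a module functor $\phi:\cP_1\to\cP_0$ between direct sums of copies of $\cU$, by choosing an object in the class of each relation.

Let $\widehat\cP_i$ be the category of $\aleph_1$-compact objects in $\operatorname{Ind}(\cP_i)$.
It is a $\cU$-module, and $\phi$ extends to a module functor $\widehat\phi:\widehat\cP_1\to\widehat\cP_0$.
Since $\widehat\cP_1$ has countable sums, $\K_0(\widehat\cP_1)=0$.
Let $\mathcal{Q}$ be the $\cU$-module of triples $(z_0,z_1,z_0\to\widehat\phi z_1)$, with $z_0\in\cP_0$ and $z_1\in\widehat\cP_1$.
It has a semiorthogonal decomposition into $\cP_0$ and $\widehat\cP_1$.
So projection to $z_0$ gives an isomorphism $\K_0(\mathcal{Q})\cong\K_0(\cP_0)$ of $\ut$-modules.

The module functor $\cP_1\to\mathcal{Q}$ given by $z\mapsto(\phi z,z,\id)$ is fully faithful.
Let $\cC$ be the idempotent completion of the Verdier quotient.
It is again a $\cU$-module.
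The localization sequence of nonconnective $\K$-theory \cite{BGT} reads
$$\K_0(\cP_1)\xra{[\phi]}\K_0(\cP_0)\to\K_0(\cC)\to\K_{-1}(\cP_1).$$
The category $\cP_1$ is a filtered union of categories with finite full exceptional collections.
So the last group is a sum of copies of $\K_{-1}(k)=0$.
Hence $\K_0(\cC)$ is the given module.
\end{proof}

\begin{thebibliography}{DKSS}

\bibitem[AG]{AG} F. Abell\'an and J. G\"odicke, {\em Sphericalization and the universal spherical adjunction}, arXiv:2605.15037.

\bibitem[AL]{AL} R. Anno and T. Logvinenko, {\em Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, {\em A universal characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013).

\bibitem[CDW]{CDW} M. Christ, T. Dyckerhoff and T. Walde, {\em Complexes of stable $\infty$-categories}, arXiv:2301.02606.

\bibitem[Co]{Co} L. Cohn, {\em Differential graded categories are $k$-linear stable $\infty$-categories}, arXiv:1308.2587.

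\bibitem[CF]{CF} L. Crane and I. Frenkel, {\em Four-dimensional topological quantum field theory, Hopf categories, and the canonical bases}, J. Math. Phys. 35 (1994).

\bibitem[DM]{DM} C. Douglas and C. Manolescu, {\em On the algebra of cornered Floer homology}, J. Topol. 7 (2014).

\bibitem[DKSS]{DKSS} T. Dyckerhoff, M. Kapranov, V. Schechtman and Y. Soibelman, {\em Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, Math. Z. 307 (2024).

\bibitem[EPV]{EPV} A. Ellis, I. Petkova and V. V\'ertesi, {\em Quantum $\mathfrak{gl}(1|1)$ and tangle Floer homology}, arXiv:1510.03483.

\bibitem[GHM]{GHM} B. Gammage, J. Hilburn and A. Mazel-Gee, {\em Perverse schobers and 3d mirror symmetry}, arXiv:2202.06833.

\bibitem[He]{He} T. Heine, {\em A categorified paracyclic Dwyer--Kan correspondence}, arXiv:2612.16787.

\bibitem[Kh]{Kh} M. Khovanov, {\em How to categorify one-half of quantum $\mathfrak{gl}(1|2)$}, arXiv:1007.3517.

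\bibitem[Lu]{Lu} J. Lurie, {\em Higher Algebra}, 2017.

\bibitem[MR]{MR} A. Manion and R. Rouquier, {\em Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.

\bibitem[OR]{OR} A. Oblomkov and L. Rozansky, {\em A categorification of representations of $U_q(\mathfrak{gl}_{1|1})$}, arXiv:2510.13039.

\bibitem[RSW]{RSW} M. Ramzi, V. Sosnilo and C. Winges, {\em Every spectrum is the K-theory of a stable category}, arXiv:2401.06510.

\bibitem[Sa]{Sa} A. Sartori, {\em Categorification of tensor powers of the vector representation of $U_q(\mathfrak{gl}(1|1))$}, Selecta Math. 22 (2016), 669--734.

\bibitem[Ti]{Ti} Y. Tian, {\em A categorification of $\Ut$ and its tensor product representations}, Geom. Topol. 18 (2014), 1635--1717; arXiv:1301.3986.

\end{thebibliography}

\end{document}
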